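\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{co}{Corollary}
\theoremstyle{remark}
\newtheorem*{re}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\eta}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The number of simple holomorphic eta quotients]
{The number of simple holomorphic eta quotients of a given weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mersmann, the simple holomorphic eta quotients of weight $k/2$
form a finite set. We show that there is a computable constant
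$\gamma\geq\sqrt{27}$ such that this set has $\gamma^{2^{k-1}(1+O(1/k))}$
elements and the largest level occurring in it is $\gamma^{2^k+O(k)}$.
The logarithm of the $k$-th Mersmann level is $\gamma^{2^{k-1}+O(k)}$, and almost
all simple holomorphic eta quotients of large weight are irreducible.
We also show that the largest number of eta factors in a holomorphic
eta quotient of weight $k/2$ has the exact order $k\log^4k$.
\end{abstract}

\maketitle

\section{Introduction}

For $\tau$ in the upper half-plane, let
\begin{equation}
 \e(\tau):=e^{\pi i\tau/12}\prod_{n=1}^\infty(1-e^{2\pi in\tau})
\end{equation}
be Dedekind's eta function, and put $\e_d(\tau):=\e(d\tau)$ for $d\in\N$.
A finite product
\begin{equation}\label{eq:f}
 f=\prod\e_d^{X_d}\qquad(X_d\in\Z)
\end{equation}
is called an \emph{eta quotient}. Its \emph{weight} is $\frac12\sum_dX_d$, and its
\emph{level} $N$ is the least common multiple of those $d$ for which $X_d\neq0$.
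It is a weakly holomorphic modular form with a multiplier system on $\Gamma_0(N)$
(see \cite{K}), and it is called \emph{holomorphic} if its order at every cusp is
nonnegative.

We use the terminology of \cite{B1}. The eta quotient $f$ is \emph{primitive} if
the $d$ with $X_d\neq0$ have no common divisor greater than~$1$. A nonconstant
holomorphic eta quotient of level $N$ is \emph{irreducible} if it is not a product
of two nonconstant holomorphic eta quotients, and \emph{quasi-irreducible} if it is
not such a product with both levels dividing $N$. It is \emph{simple} if it is
primitive and quasi-irreducible. Zagier conjectured (see \cite{Z}), and Mersmann
proved \cite{M}, the following:
\begin{quote}
\emph{For each $k\in\N$, the number $S(k)$ of simple holomorphic eta quotients of
weight $k/2$ is finite.}
\end{quote}
Bhattacharya gave a much shorter proof in \cite{B1}. Let $N(k)$ be the largest
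level of a simple holomorphic eta quotient of weight $k/2$. The \emph{$k$-th
Mersmann level} $\M_k$ is the least common multiple of the levels of the primitive
irreducible holomorphic eta quotients of weight at most $k/2$. Let $P(k)$ be its
largest prime divisor.

It is known that $S(1)=14$ and $\M_1=12$ (see \cite{M,B2}). As noted in \cite{B3},
neither proof of the finiteness gives an explicit bound for the levels. On the
basis of computations, it is conjectured there that $np\leq4k^2$ for every prime
power $p^n$ dividing $\M_k$. In the opposite direction, Bhattacharya recently
showed in \cite{B5} that $2^{2k}$ divides $\M_k$, with similar results for certain
odd primes of size $O(\sqrt k)$. For other recent work on irreducibility, see
\cite{GY}. Here we show that a single constant governs the growth of all four
quantities.

\begin{theorem}\label{thm:main}
There is a computable real number $\gamma\geq\sqrt{27}$ such that, as
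$k\to\infty$,
\begin{itemize}
\item[$(a)$] $S(k)=\gamma^{2^{k-1}(1+O(1/k))}$;
\item[$(b)$] $N(k)=\gamma^{2^{k}+O(k)}$;
\item[$(c)$] $P(k)=\gamma^{2^{k-1}+O(k)}$ and $\log\M_k\sim P(k)$.
\end{itemize}
For every $k$, all primes up to $P(k)$ divide $\M_k$. Parts $(a)$ and $(b)$ remain
true if ``simple'' is replaced by ``primitive and irreducible''.
\end{theorem}

Thus $N(k)$ and $P(k)$ are determined up to bounded powers of their logarithms,
we have $S(k)=N(k)^{1/2+o(1)}$, and $\M_k$ grows triply exponentially. In
particular, the conjecture from \cite{B3} is false. It already fails for $k=3$,
since $211$ divides $\M_3$ (see the Remark in Section~\ref{sec:lemmas}). We do not
know a closed form for $\gamma$, nor whether the terms $O(k)$ can be replaced by
$O(1)$.

Bhattacharya's Reducibility Conjecture \cite{B4} asserts that quasi-irreducible
holomorphic eta quotients are irreducible. Our count shows that exceptions to it
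are rare.

\begin{co}\label{co:red}
At most $S(k)^{1/2+O(1/k)}$ of the simple holomorphic eta quotients of weight $k/2$
are reducible.
\end{co}

Mersmann's theorem also implies that the \emph{length} $\sum_d|X_d|$ of a
holomorphic eta quotient \eqref{eq:f} is bounded in terms of its weight alone.
The explicit bound of Mersmann and of Rouse and Webb (see \cite{M,RW} and
Corollary~1 in \cite{B1}) depends on the level as well. We find the true order of
magnitude.

\begin{theorem}\label{thm:length}
There are constants $c_1,c_2>0$ such that for all $k\geq2$, the largest length of a
holomorphic eta quotient of weight $k/2$ lies between $c_1k\log^4k$ and
$c_2k\log^4k$. For infinitely many $k$, some primitive irreducible holomorphic eta
quotient of weight $k/2$ has length at least $c_1k\log^4k$.
\end{theorem}

From \cite{M,B1} we take the idea of cutting an eta quotient at a wide gap and
estimating by how much one of the parts fails to be holomorphic. A related
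separation argument appears in Soundararajan's work on factorial ratios
\cite{So}. We cut with respect to all primes at once, and we measure the failure
by the least real weight that must be added to remove the poles. The main step is
to show that the extremal eta quotients are built by repeatedly attaching a
holomorphic eta quotient of weight $1/2$. This matches a construction modelled on
the greedy algorithm for unit fractions of Fibonacci and Sylvester \cite{Sy}.
The constant $\gamma$ then arises as for other nearly quadratic recursions (see
\cite{AS}). The upper bound in $(a)$ needs a further argument, which shows that
few eta quotients are very close to being holomorphic.

\section{Notations and basic facts}

All implied constants are absolute. The letters $p$ and $q$ denote primes, and
$\D_N$ is the set of divisors of $N$. Let $G$ be the multiplicative group of
positive rational numbers, and put
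\[
 H(x):=\prod_pp^{|v_p(x)|}\qquad(x\in G).
\]
Then $H(1/x)=H(x)$ and $H(xy)\leq H(x)H(y)$.

A \emph{vector} is a finitely supported real function $X=\sum_dX_d\delta_d$ on $G$,
where $\delta_d$ is the indicator function of $d$. It is \emph{integral} if all
$X_d$ are integers. We write
\[
 \sigma(X):=\sum_dX_d,\qquad\|X\|:=\sum_d|X_d|,\qquad
 \wh X(t):=\sum_d\frac{X_d}{H(d/t)}\quad(t\in G).
\]
The \emph{rescaling} of $X$ by $x\in G$ is $X^{(x)}:=\sum_dX_d\delta_{xd}$. We call
$X$ \emph{holomorphic} if $\wh X\geq0$ on $G$. Nonnegative vectors are holomorphic,
and so are sums and rescalings of holomorphic vectors.

A \emph{box} is a set $Q=a\D_N$ with $a\in G$, and its \emph{level} is
$\ell(Q):=N$. Thus a box confines each valuation $v_p$ to an interval. If
$d,t\in Q$, then $H(d/t)$ divides $\ell(Q)$. Let $\pi_Q:G\to Q$ be the map which
moves each valuation to the nearest point of its interval. Looking at one prime at
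a time, we see that
\begin{equation}\label{eq:proj}
 H(d/t)=H\big(d/\pi_Q(t)\big)\,H\big(\pi_Q(t)/t\big)\qquad(d\in Q,\ t\in G).
\end{equation}
Hence a vector $X$ supported on $Q$ is holomorphic as soon as $\wh X\geq0$ on $Q$.

For $X\neq0$, let $Q(X)$ be the smallest box containing $\supp X$, and put
$\ell(X):=\ell(Q(X))$. The \emph{gap} between nonzero vectors $U$ and $V$ is
\[
 g(U,V):=\min\{H(x/y)\mid x\in Q(U),\ y\in Q(V)\}.
\]
Its valuation at $p$ is the distance between the two intervals at $p$. So the
smallest box $Q$ containing $Q(U)$ and $Q(V)$ satisfies
\begin{equation}\label{eq:join}
 \ell(Q)\ \text{ divides }\ \ell(U)\,\ell(V)\,g(U,V).
\end{equation}

If $X$ is integral and supported on $\D_N$, then $\e^X:=\prod\e_d^{X_d}$ has weight
$\sigma(X)/2$. For $t\in\D_N$ and $\gcd(a,t)=1$, we have (see Section~2 in
\cite{B1})
\begin{equation}
 \ord_{a/t}\big(\e^X;\Gamma_0(N)\big)=\frac{N}{24\gcd(t,N/t)}\,\wh X(t).
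\end{equation}
So $\e^X$ is holomorphic if and only if $X$ is. Each nonzero integral vector $X$
has exactly one rescaling which defines a primitive eta quotient, and the level of
this eta quotient is $\ell(X)$.

Let $X$ be nonzero, integral and holomorphic. We call $X$ an \emph{atom} if it is
not a sum of two such vectors, and \emph{simple} if it is not a sum of two such
vectors supported on $Q(X)$. Simple vectors up to rescaling correspond bijectively
to simple holomorphic eta quotients. An atom is simple, and its primitive eta
quotient is irreducible.

We use three measures of the failure of a vector $Y$ to be holomorphic:
\begin{align*}
 \ep(Y)&:=\inf\{c\geq0\mid\wh Y\geq-c\text{ on }G\},\\
 \lambda(Y)&:=\inf\{\sigma(\mu)\mid\mu\geq0\text{ is a vector and }Y+\mu
 \text{ is holomorphic}\},\\
 \lambda_1(Y)&:=\inf\{c\geq0\mid Y+c\delta_x\text{ is holomorphic for some }x\in G\}.
\end{align*}
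Clearly $\ep\leq\lambda\leq\lambda_1$, and all three vanish on holomorphic vectors.
If $Y$ is integral, then $\ell(Y)\wh Y$ takes integer values on $Q(Y)$. Therefore
\begin{equation}\label{eq:three}
 1/\ell(Y)\leq\ep(Y)\leq\lambda(Y)\leq\lambda_1(Y)
 \quad\text{for integral nonholomorphic $Y$.}
\end{equation}

Suppose that $Y\neq0$, $\mu\geq0$ and $Y+\mu$ is holomorphic. With
$\pi=\pi_{Q(Y)}$, put
\[
 \mu':=\sum_d\frac{\mu_d}{H(d/\pi(d))}\,\delta_{\pi(d)}.
\]
By \eqref{eq:proj} we have $\wh{\mu'}=\wh\mu$ on $Q(Y)$, so $Y+\mu'$ is holomorphic
too. Hence the infima defining $\lambda(Y)$ and $\lambda_1(Y)$ are attained, with
$\supp\mu\subseteq Q(Y)$ and $x\in Q(Y)$ respectively. It also follows that if
$H(x/y)\geq g$ for all $x\in Q(U)$ and $y\in\supp Z$, then
\begin{equation}\label{eq:far}
 \lambda(U)\leq\lambda(U+Z)+\|Z\|/g.
\end{equation}
Indeed, if $U+Z+\mu$ is holomorphic, then so is $U+Z_++\mu$, where $Z_+$ is the
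positive part of $Z$, and we may project $Z_++\mu$ to $Q(U)$ as above.

\section{A level-free form of the Mersmann / Rouse--Webb bound}

Let $p_1<p_2<\cdots$ be the primes. By Mertens' theorem,
\[
 F_n:=\prod_{i=1}^n\Big(\frac{p_i+1}{p_i-1}\Big)^2\ll\log^4(2n).
\]
The next lemma is a variant of Lemma~1 in \cite{B1}, in which the level is replaced
by the size of the support.

\begin{lem}\label{lem:norm}
If a vector $Y$ has at most $n$ nonzero entries, then
\[
 \|Y\|\leq F_n\,\sigma(Y)+(F_n+1)\,\lambda(Y).
\]
\end{lem}

\begin{co}\label{co:norm}
There are computable positive integers $\Lambda_0$ and $C_0$ such that the
following hold for every nonzero integral vector $Y$.
\begin{itemize}
\item[$(a)$] If $\sigma(Y)\leq0$, then $\lambda(Y)\geq1/\Lambda_0$.
\item[$(b)$] If $\sigma(Y)=k\geq1$ and $\lambda(Y)\leq1$, then
$\|Y\|\leq n_k:=\lceil C_0k\log^4(2k)\rceil$.
\end{itemize}
\end{co}

\begin{proof}
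Apply the lemma with $n=\|Y\|$. In case $(a)$ we get $\lambda(Y)\geq n/(F_n+1)$,
which is bounded away from zero. In case $(b)$ we get $n\ll k\log^4(2n)$. This gives
first $n\ll k^2$ and then $n\ll k\log^4(2k)$.
\end{proof}

In particular, a nonzero integral holomorphic vector has $\sigma\geq1$. So every
such vector is a sum of atoms.

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
For a finite set $J$ of primes, let $G_J$ be the subgroup of $G$ generated by $J$,
and put
\[
 \kappa_J:=\sum_{t\in G_J}\frac1{H(t)}=\prod_{p\in J}\frac{p+1}{p-1}.
\]
Let $\rho_J:G\to G_J$ delete the primes outside $J$, and write
$\rho_JX:=\sum_dX_d\delta_{\rho_J(d)}$.

Let $X$ be holomorphic and let $Z=\rho_JX$. Choose $J'$ disjoint from $J$ with
$\supp X\subseteq G_{J\cup J'}$. For $t\in G_J$ we have
\[
 \kappa_{J'}\wh Z(t)=\sum_{u\in G_{J'}}\wh X(tu)\geq0.
\]
So $\sum_{t\in G_J}|\wh Z(t)|=\kappa_J\sigma(X)$. On $G_J$, we recover $Z$ from
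$\wh Z$ by convolving, for each $p\in J$, with
\begin{equation}\label{eq:inverse}
 \frac{-p\,\delta_{1/p}+(p^2+1)\,\delta_1-p\,\delta_p}{p^2-1},
\end{equation}
since this is the convolution inverse of the function $p^j\mapsto p^{-|j|}$.
The norm of \eqref{eq:inverse} is $(p+1)/(p-1)$. Hence
$\|\rho_JX\|\leq\kappa_J^2\,\sigma(X)$.

If $\rho_J$ is not injective on $\supp Y$, then adding a suitable prime to $J$
increases the size of $\rho_J(\supp Y)$. So there is a set $J$ of at most $n$ primes
for which it is injective, and then $\kappa_J^2\leq F_n$. Choose $\mu\geq0$ with
$Y+\mu$ holomorphic and $\sigma(\mu)=\lambda(Y)$. Then
\[
 \|Y\|=\|\rho_JY\|\leq\|\rho_J(Y+\mu)\|+\sigma(\mu)
 \leq F_n\big(\sigma(Y)+\lambda(Y)\big)+\lambda(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
The upper bound is Corollary~\ref{co:norm}$(b)$. For the lower bound we may assume
that $k$ is large. We use the following case of the fundamental lemma of sieve
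theory (Fundamental Lemma~6.3 in \cite{IK}). There is an absolute constant $s$ such
that for each $z\geq2$, there are real numbers $\xi_d$, supported on the squarefree
$d<z^s$ whose prime divisors are less than $z$, with
\[
 \xi_1=1,\qquad r(m):=\sum_{d\mid m}\xi_d\geq0\ \ (m\in\N),\qquad
 \sum_d\frac{\xi_d}d\leq\frac32\prod_{p<z}\Big(1-\frac1p\Big).
\]
Take $z=(k/2)^{1/(2s)}$ and put
\[
 X:=\sum_{a,b}\frac{\xi_a\xi_b}{ab}\,\delta_{a/b}.
\]
This vector has at most $k/2$ nonzero entries. Since
$\sum_{m/m'=x}1/(mm')=\zeta(2)/H(x)$, where $m$ and $m'$ run over $\N$, we have
\[
 \zeta(2)\,\wh X(t)=\sum_{m/m'=t}\frac{r(m)\,r(m')}{mm'}\geq0.
\]
So $X$ is holomorphic.

Let $\chi:G\to\{\pm1\}$ be the homomorphism with $\chi(p)=-1$ for all $p$, and let
$\sum'$ run over the $m\in\N$ whose prime divisors are less than $z$. Then
\[
 1\leq{\sum}'\,\frac{r(m)}m
 =\prod_{p<z}\Big(1-\frac1p\Big)^{-1}\sum_d\frac{\xi_d}d\leq\frac32.
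\]
The term $m=1$ equals $1$, so the other terms add up to at most $1/2$. Therefore
\[
 \frac12\leq{\sum}'\,\frac{\chi(m)r(m)}m
 =\prod_{p<z}\Big(1+\frac1p\Big)^{-1}\sum_d\frac{\chi(d)\xi_d}d.
\]
Now $\sigma(X)=(\sum\xi_d/d)^2>0$ and
$\|X\|\geq\sum_x\chi(x)X_x=(\sum\chi(d)\xi_d/d)^2$. Hence
\[
 \frac{\|X\|}{\sigma(X)}\geq\frac19\prod_{p<z}\Big(\frac{p+1}{p-1}\Big)^2\gg\log^4k.
\]
Multiply $X$ by a positive number so that $\sigma(X)=k/2$. Round its entries up to
integers, and then add a nonnegative multiple of $\delta_1$ to obtain an integral
vector $X'$ with $\sigma(X')=k$. Since $X'-X$ is nonnegative and has norm $k/2$,
the vector $X'$ is holomorphic and $\|X'\|\geq c_1k\log^4k$.

Finally, write $X'$ as a sum of atoms. One of them, say $X''$, satisfies
\[
 \|X''\|/\sigma(X'')\geq c_1\log^4k\geq c_1\log^4\sigma(X''),
\]
and the upper bound forces $\sigma(X'')\to\infty$ as $k\to\infty$.
\end{proof}

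\section{Proof of the asymptotics}

For $k\geq1$, define
\begin{equation}
 \theta_k:=\sup_Y\frac1{\lambda_1(Y)}\qquad\text{and}\qquad
 \Lambda_k:=\max\Big\{2\Lambda_{k-1},\ \sup_Y\frac1{\lambda(Y)}\Big\},
\end{equation}
where $Y$ runs over the integral nonholomorphic vectors with $\sigma(Y)=k$. Then
$\theta_k\leq\Lambda_k$. We also put $\Pi_0:=1$,
\[
 \Pi_k:=\Lambda_1\Lambda_2\cdots\Lambda_k\qquad\text{and}\qquad
 R_k:=(2n_k\Lambda_0)^{n_k}=e^{O(k^2)}.
\]

Call an integral vector $Y$ with $\sigma(Y)=k\geq1$ \emph{admissible} if it is
simple, or if it is nonholomorphic and $\lambda(Y)\leq1/(2\Lambda_{k-1})$. In both
cases, $\|Y\|\leq n_k$. We assemble such a $Y$ from \emph{pieces}, which are its
restrictions to the parts of a partition of $\supp Y$. Start with the partition
into single points. While there is more than one piece, do the following:
\begin{itemize}
\item Choose a piece $U$ with $\sigma(U)\leq0$ if there is one. Otherwise, choose a
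nonholomorphic piece $U$.
\item Choose another piece $V$ for which $g(U,V)$ is least, and replace $U$ and $V$
by $U+V$.
\end{itemize}
The choice of $U$ is possible, because the pieces of an admissible vector cannot
all be holomorphic when there are at least two of them. By
Corollary~\ref{co:norm}$(a)$, the chosen $U$ is always nonholomorphic. For each $Y$
we fix one run of this procedure.

Once all pieces have $\sigma\geq1$, this remains so. The pieces present at the
first such moment are the \emph{seeds} of $Y$. The seeds and the pieces formed
later are the \emph{clusters} of $Y$. So $Y$ is a cluster, and a cluster which is
not a seed is formed as $U+V$ from two clusters.

We need four lemmas, whose proofs are given in Section~\ref{sec:lemmas}.

\begin{lem}\label{lem:greedy}
For all $k\geq1$, we have $\theta_{k+1}\geq\theta_k^2$ and
$\theta_k\geq8\cdot27^{\,2^{k-1}-1}$.
\end{lem}

\begin{lem}\label{lem:merge}
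For all $k\geq1$, we have $\Lambda_k\leq R_k\Pi_{k-1}<\infty$. If $Y$ is admissible
and $\sigma(Y)=k$, then the following hold.
\begin{itemize}
\item[$(a)$] At each step, $u:=\max\{\sigma(U),0\}\leq k-1$ and
$g(U,V)\leq2n_k/\lambda(U)\leq2n_k\Lambda_u$.
\item[$(b)$] Each seed has level at most $R_k$, and each cluster $W$ has level at
most $R_k\Pi_{\sigma(W)-1}$.
\item[$(c)$] If $k\geq2$, then $\ell(U)\ell(V)\leq R_k\Pi_{k-2}$ at the last step.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:key}
There is a computable real number $\gamma\geq\sqrt{27}$ such that, with
$T_k:=\gamma^{2^k}$, we have
\[
 \theta_k=T_k\,e^{O(k)}\qquad\text{and}\qquad\Lambda_k=T_k\,e^{O(k)}
\]
for all $k\geq1$. Moreover, each simple vector $X$ with $\sigma(X)=k$ satisfies
$\ell(X)\leq T_k\,e^{O(k)}$.
\end{lem}

\begin{lem}\label{lem:count}
Let $U$ and $V$ be nonzero integral vectors, let $D\geq1$ and let
$z\geq\max\{\ell(U)\ell(V)D,\,100\}$. Let $\Xi$ be the set of $x\in G$ with
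$g(U,V^{(x)})\leq D$, and let $\Xi'$ consist of those $x\in\Xi$ for which
$U+V^{(x)}$ is not holomorphic. Then
\[
 \#\Xi\leq D\,z^{O(1/\log\log z)}
\]
and
\[
 \sum_{x\in\Xi'}\frac1{\ep(U+V^{(x)})}\leq\ell(U)\ell(V)D\,z^{O(1/\log\log z)}.
\]
\end{lem}

We first record two facts about the prime divisors of levels. Let $k\geq2$ and let
$X$ be simple with $\sigma(X)\leq k$. By \eqref{eq:join}, $\ell(X)$ divides the
product of the gaps at all steps. By Lemma~\ref{lem:merge}$(a)$, the last gap is at
most $2n_k\Lambda_{k-1}$. At any earlier step, either $\sigma(U)\leq0$ or there are
at least three pieces, all with $\sigma\geq1$. So the earlier gaps are at most
$2n_k\Lambda_{k-2}$. By Lemma~\ref{lem:key}, it follows that
\begin{equation}\label{eq:primes}
 p\mid\ell(X)\ \Longrightarrow\ p\leq T_{k-1}e^{O(k)},\qquad
 p^2\mid\ell(X)\ \Longrightarrow\ p\leq T_{k-2}e^{O(k)}.
\end{equation}

The \emph{$p$-layers} of a vector are its restrictions to the sets
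$\{d\in G\mid v_p(d)=j\}$, $j\in\Z$. A vector of level prime to $p$ is supported on
one of these sets. This gives the second fact:
\begin{equation}\label{eq:layers}
 \parbox{0.8\textwidth}{\emph{If a sum of atoms has a nonholomorphic $p$-layer,
 then $p$ divides the level of one of these atoms.}}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The lower bounds.} Let $k$ be large. Choose an integral nonholomorphic $Y$
with $\sigma(Y)=k-1$ and $\theta:=1/\lambda_1(Y)\geq\theta_{k-1}/2$. Then
$\theta=T_{k-1}e^{O(k)}$. After rescaling, we may assume that $1\in Q(Y)$ and that
$Y+\delta_1/\theta$ is holomorphic. Since $\theta\geq2\Lambda_{k-2}$, the vector $Y$
is admissible. So \eqref{eq:three} and Lemmas~\ref{lem:merge} and~\ref{lem:key} give
\[
 \theta\leq\ell(Y)\leq R_{k-1}\Pi_{k-2}\leq T_{k-1}e^{O(k^2)}.
\]
Hence at most one prime in $(\theta/2,\theta]$ divides $\ell(Y)$. For each of the
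other primes $p$ in this interval, consider the vector $Y+\delta_p$. It is
holomorphic because $\wh{\delta_p}\geq\wh{\delta_1}/p\geq\wh{\delta_1}/\theta$. It
has $\sigma=k$ and level $p\,\ell(Y)$, and $Y$ is one of its $p$-layers.

If $Y+\delta_p$ were not an atom, it would be a sum of atoms with $\sigma\leq k-1$.
By \eqref{eq:layers} and \eqref{eq:primes}, this would give
$p\leq T_{k-2}e^{O(k)}$, which is false for large $k$. We have thus found
$\gg\theta/\log\theta$ primitive irreducible holomorphic eta quotients of weight
$k/2$. Their levels are distinct, are at least $\theta^2/2$, and have prime
divisors greater than $\theta/2$. This proves the lower bounds for $S(k)$, $N(k)$
and $P(k)$, also in the irreducible case. The upper bounds for $N(k)$ and $P(k)$
are in Lemma~\ref{lem:key} and \eqref{eq:primes}.

\smallskip
\emph{The Mersmann level.} Let $k\geq1$ and $p=P(k)$. Let $\e^X$ be a simple
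holomorphic eta quotient with $\sigma(X)\leq k$ and with $p\mid\ell(X)$ and
$\ell(X)\mid\M_k$. Then $X$ has at least two nonzero $p$-layers, so one of them is
not holomorphic. Let $q<p$. If $q\mid\ell(X)$, then $q\mid\M_k$. Otherwise, let $X'$
be obtained from $X$ by replacing $p$ with $q$ in the prime factorization of each
index. By \eqref{eq:inverse}, we have $q^{-|j|}=\sum_{i\in\Z}\nu_i\,p^{-|j-i|}$,
where
\[
 \nu_i=\frac{(p^2+1)q^{-|i|}-p\,q^{-|i-1|}-p\,q^{-|i+1|}}{p^2-1}.
\]
These numbers are positive since $p+1/p>q+1/q$. So if $v_p(t)=v_q(t)=0$, then
\[
 \wh{X'}(q^jt)=\sum_{i\in\Z}\nu_i\,\wh X(p^{j-i}t)\geq0\qquad(j\in\Z).
\]
Hence $X'$ is holomorphic, and it has a nonholomorphic $q$-layer. By
\eqref{eq:layers}, $q$ divides $\M_k$. Thus all primes up to $P(k)$ divide $\M_k$.

By Lemma~\ref{lem:key}, each prime power dividing $\M_k$ has logarithm $O(2^k)$.
So \eqref{eq:primes} and the Prime Number Theorem give
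\[
 \log\M_k=\sum_{p\leq P(k)}\log p+O\big(T_{k-2}e^{O(k)}\big)\sim P(k).
\]

\smallskip
\emph{The upper bound for $S(k)$.} Fix $k$. For $1\leq w\leq k$, consider the
clusters $W$ with $\sigma(W)=w$ of all simple vectors with $\sigma=k$. Let
$\mathcal A_w$ be a set of representatives of these clusters up to rescaling. Put
\[
 A_w:=\#\mathcal A_w\qquad\text{and}\qquad
 E_w:=\sum_{\substack{W\in\mathcal A_w\\W\text{ nonholomorphic}}}\frac1{\ep(W)}.
\]
Then $S(k)\leq A_k$. By Lemmas~\ref{lem:merge}$(b)$ and~\ref{lem:key},
\begin{equation}\label{eq:cluster}
 \ell(W)\leq T_w\,e^{O(k^2)}\qquad(W\in\mathcal A_w).
\end{equation}

After rescaling, a seed is a sum of at most $n_k$ terms $\pm\delta_d$ with $d\in\N$
and $d\leq R_k$. So there are at most $(2R_k+1)^{n_k}$ seeds up to rescaling. By
\eqref{eq:three}, they contribute at most $e^{O(k^3)}$ to each of $A_w$ and $E_w$.

By Lemma~\ref{lem:merge}$(a)$, every other element of $\mathcal A_w$ is a rescaling
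of some $U+V^{(x)}$, where $U\in\mathcal A_u$ is nonholomorphic,
$V\in\mathcal A_v$, $u+v=w$ and
\[
 g(U,V^{(x)})\leq D:=2n_k/\ep(U).
\]
Here $1\leq D\leq2n_k\ell(U)$. By \eqref{eq:cluster}, we may apply
Lemma~\ref{lem:count} with $z=T_w^2e^{Ck^2}$ for a suitable absolute constant $C>0$.
Then $\log z/\log\log z\ll2^w/w+k^2$. Summing over $U$ and $V$, we get
\begin{align*}
 A_w&\leq e^{O(k^3)}+e^{O(2^w/w+k^2)}\sum_{u+v=w}E_uA_v,\\
 E_w&\leq e^{O(k^3)}+e^{O(2^w/w+k^2)}\sum_{u+v=w}T_uT_v\,E_uA_v,
\end{align*}
where $u,v\geq1$. For such $u$ and $v$, we have
\begin{align*}
 2^{w-1}+1-2^u-2^{v-1}&=(2^u-1)(2^{v-1}-1)\geq0,\\
 2^w+3-2^{u+1}-3\cdot2^{v-1}&=(2^{u+1}-3)(2^{v-1}-1)\geq0.
\end{align*}
In other words, $T_uT_{v-1}\leq\gamma T_{w-1}$ and
$T_u^2T_vT_{v-1}\leq\gamma^3T_w$. So the numbers
\[
 b_w:=\log\max\{1,\ A_w/T_{w-1},\ E_w/T_w\}
\]
satisfy $b_1=O(k^3)$ and
\[
 b_w\leq\max_{u+v=w}(b_u+b_v)+O(2^w/w+k^3)\qquad(2\leq w\leq k).
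\]
Iterating this, we bound $b_k$ by a sum of terms $O(2^w/w+k^3)$, one for each of the
$2k-1$ vertices of a binary tree labelled with values of $w$. The vertices with
$w>k/2$ lie on a single path from the root and have distinct labels, so they
contribute $O(2^k/k)$. The others contribute $O(k2^{k/2}+k^4)$. Hence
$S(k)\leq T_{k-1}e^{O(2^k/k)}$, as required. Since primitive irreducible
holomorphic eta quotients are simple, the upper bounds hold for them too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:red}]
Let $X$ be simple with $\sigma(X)=k$, and suppose that $X=X_1+\cdots+X_r$ with atoms
$X_i$ and $r\geq2$. Join $i$ and $j$ if the supports of $X_i$ and $X_j$ meet. The
resulting graph is connected, for otherwise $X$ would be a sum of two nonzero
integral holomorphic vectors with disjoint supports. So we can order the $X_i$ so
that the support of each one after the first meets that of an earlier one. Given
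the $X_i$ up to rescaling, this leaves at most $(kn_k^2)^k$ possibilities for $X$
up to rescaling.

There are at most $2^k$ choices for the sequence of the numbers
$k_i=\sigma(X_i)$. Each $k_i$ is at most $k-1$, and at most one exceeds $k/2$. So
Theorem~\ref{thm:main}$(a)$ gives $\prod_iS(k_i)\leq T_{k-2}e^{O(2^k/k)}$. The
number of such $X$ up to rescaling is therefore at most
$T_{k-2}e^{O(2^k/k)}=S(k)^{1/2+O(1/k)}$.
\end{proof}

\section{Proofs of the lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $Y$ be integral and nonholomorphic with $\sigma(Y)=k$, and let
$\theta=1/\lambda_1(Y)$. Choose $x\in Q(Y)$ with $Y+\delta_x/\theta$ holomorphic.
By minimality, $\wh Y+\wh{\delta_x}/\theta$ vanishes at some $t\in Q(Y)$. Let
$m=\lfloor\theta\rfloor+1$, and define $y\in G$ by
\[
 v_p(y)=\begin{cases}v_p(x)+v_p(m)&\text{if }v_p(x)\geq v_p(t),\\
 v_p(x)-v_p(m)&\text{otherwise.}\end{cases}
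\]
Then $\wh{\delta_y}\geq\wh{\delta_x}/m$, with equality at $t$. So $Y+\delta_y$ is not
holomorphic, but it becomes holomorphic on adding $(1/\theta-1/m)\delta_x$. As
$1/\theta-1/m<1/\theta^2$, we obtain $\theta_{k+1}\geq\theta_k^2$.

For the second assertion, put
\[
 Y_1:=-\delta_1+2\delta_2-\delta_4+\delta_8\qquad\text{and}\qquad
 B:=2\delta_1-\delta_2-\delta_3+\delta_6.
\]
The values of $\wh{Y_1}$ at $1,2,4,8$ are $-\frac18,\frac54,\frac14,\frac78$. The
values of $\wh B$ at $1,2,3,6$ are $\frac43,\frac16,0,\frac12$, so $B$ is
holomorphic. Let $t_k:=27^{\,2^{k-1}-1}$, so that $t_1=1$ and $t_{k+1}=27t_k^2$, and
put
\[
 Y_{k+1}:=Y_k+B^{(9t_k^2)}.
\]
Then $\sigma(Y_k)=k$ and $Y_k$ is supported on $\D_{8t_k}$. We claim that the only
negative value of $\wh{Y_k}$ on $\D_{8t_k}$ is $\wh{Y_k}(t_k)=-1/(8t_k)$.

This holds for $k=1$. If it holds for $k$, then by \eqref{eq:proj}, the points of
$\D_{8t_{k+1}}$ at which $\wh{Y_k}$ is negative are the powers $t$ of $3$ with
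$t_k\leq t\leq t_{k+1}$, and $\wh{Y_k}(t)=-1/(8t)$ there. At such a point with
$t\leq9t_k^2$, the new summand contributes
\[
 \frac43\cdot\frac t{9t_k^2}\geq\frac4{27t}>\frac1{8t}.
\]
At $t=t_{k+1}$, it contributes $0$. This proves the claim. It follows that
$\lambda_1(Y_k)=1/(8t_k)$, and so $\theta_k\geq8t_k$.
\end{proof}

\begin{re}
Since $Y_2+\delta_{27}/216$ is holomorphic, so is $Y_2+\delta_{27\cdot211}$. That is,
\[
 \frac{\e_2^2\,\e_8\,\e_9^2\,\e_{54}\,\e_{27\cdot211}}{\e\,\e_4\,\e_{18}\,\e_{27}}
\]
is a holomorphic eta quotient of weight $3/2$. Its $211$-layer $Y_2$ is not
holomorphic, so $211\mid\M_3$ by \eqref{eq:layers}.
\end{re}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
By induction, we may assume that $\Lambda_{k-1}<\infty$.

At each step, either $\sigma(U)\leq0$ or all pieces have $\sigma\geq1$. So
$u\leq k-1$, and hence $\lambda(U)\geq1/\Lambda_u\geq2\lambda(Y)$. By the choice of
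$V$, we may apply \eqref{eq:far} with $Z=Y-U$ and $g=g(U,V)$. This gives
$\lambda(U)/2\leq n_k/g(U,V)$, which proves $(a)$.

Put $r=2n_k\Lambda_0$, and let $\#W$ denote the number of nonzero entries of $W$.
By $(a)$ and \eqref{eq:join}, the seeds and all pieces which precede them satisfy
$\ell(W)\leq r^{\#W-1}$. We claim that every cluster satisfies
\[
 \ell(W)\leq r^{\#W-1}\,\Pi_{\sigma(W)-1}.
\]
Indeed, since the $\Lambda_j$ increase, we have $\Pi_a\Pi_b\leq\Pi_{a+b}$. If
$W=U+V$ with $\sigma(U)=u\geq1$ and $\sigma(V)=v\geq1$, then by induction
\[
 \ell(W)\leq r^{\#W-2}\,\Pi_{u-1}\Pi_{v-1}\cdot2n_k\Lambda_u
 \leq r^{\#W-1}\,\Pi_u\Pi_{v-1}\leq r^{\#W-1}\,\Pi_{u+v-1}.
\]
As $\#Y\leq n_k$, these bounds give $(b)$. Multiplying the bounds for the last two
pieces gives $(c)$.

Finally, let $Y$ be any integral nonholomorphic vector with $\sigma(Y)=k$. Either
$1/\lambda(Y)<2\Lambda_{k-1}$, or $Y$ is admissible and
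$1/\lambda(Y)\leq\ell(Y)\leq R_k\Pi_{k-1}$. Since
$2\Lambda_{k-1}\leq R_k\Pi_{k-1}$, we get $\Lambda_k\leq R_k\Pi_{k-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By Lemma~\ref{lem:merge}, we have $\Pi_k\leq R_k\Pi_{k-1}^2$. So the positive numbers
\begin{equation}\label{eq:ak}
 a_k:=\frac{\log\Pi_k}{2^{k+1}}+\sum_{j>k}\frac{\log R_j}{2^{j+1}}
\end{equation}
form a nonincreasing sequence. Define $\log\gamma$ to be its limit. Then
\[
 \log\Lambda_k=\log\Pi_k-\log\Pi_{k-1}=2^k(\log\gamma+o(1)).
\]
Since $\Lambda_k\geq\theta_k$, Lemma~\ref{lem:greedy} gives $\gamma\geq\sqrt{27}$.
Thus
\begin{equation}\label{eq:rough}
 \Lambda_k=T_k^{1+o(1)},\qquad\Pi_{k-1}=T_k^{1+o(1)},\qquad R_k=T_k^{o(1)}.
\end{equation}

From now on, let $k$ be large. Let $\cC_k$ be the set of integral vectors $Y$ with
$\sigma(Y)=k$ which are either simple, or nonholomorphic with
$\lambda(Y)\leq T_k^{-0.6}$. As $2\Lambda_{k-1}=T_k^{1/2+o(1)}$, these vectors are
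admissible. Let $L_k$ be the largest of their levels. Since $\Lambda_k$ exceeds both
$2\Lambda_{k-1}$ and $T_k^{0.6}$, it is the supremum of $1/\lambda(Y)$ over the
nonholomorphic $Y\in\cC_k$. So $\Lambda_k\leq L_k$ by \eqref{eq:three}.

Choose $Y\in\cC_k$ of level $L_k$. Let $Y=U+V$ be the last step of its assembly,
and let $g=g(U,V)$. By Lemma~\ref{lem:merge}$(c)$, \eqref{eq:rough} and
\eqref{eq:join}, we have
\begin{equation}\label{eq:wide}
 \ell(U)\ell(V)\leq T_k^{0.55}\qquad\text{and}\qquad
 g\geq\frac{L_k}{\ell(U)\ell(V)}\geq T_k^{0.4}.
\end{equation}
As $2n_k\Lambda_{k-2}=T_k^{1/4+o(1)}$, Lemma~\ref{lem:merge}$(a)$ forces
$\sigma(U)=k-1$. So $\sigma(V)=1$. By \eqref{eq:far},
\[
 \lambda(V)\leq\lambda(Y)+n_k/g<1/\Lambda_1.
\]
Hence $V$ is holomorphic. Since $\sigma(V)=1$, it is an atom, and therefore
$\|V\|\leq n_1$ and $\ell(V)\leq R_1$.

Next we show that a small multiple of a single $\delta_x$ removes all the poles of
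$U$. Pick $y\in\supp V$ and let $x=\pi_{Q(U)}(y)$. For $t\in Q(U)$ and
$d\in\supp V$, \eqref{eq:proj} gives
\[
 H(t/d)\geq H(t/y)/R_1\geq g\,H(t/x)/R_1.
\]
So $\wh V\leq(n_1R_1/g)\,\wh{\delta_x}$ on $Q(U)$. If $t\in Q(U)$ and $\wh U(t)<0$,
then integrality and \eqref{eq:wide} give
\[
 -\wh U(t)\geq1/\ell(U)\geq2T_k^{-0.6}\geq2\ep(Y).
\]
On the other hand, $-\wh U(t)=\wh V(t)-\wh Y(t)\leq\wh V(t)+\ep(Y)$. Together these
imply $-\wh U(t)\leq2\wh V(t)$. Hence $U+(2n_1R_1/g)\,\delta_x$ is holomorphic, and
\[
 \lambda(U)\leq\lambda_1(U)\leq2n_1R_1/g\leq T_k^{-0.3}=T_{k-1}^{-0.6}.
\]
As $U$ is not holomorphic, this shows that $U\in\cC_{k-1}$ and
$g\leq2n_1R_1\theta_{k-1}$. Consequently,
\[
 L_k\leq\ell(U)\,\ell(V)\,g\leq2n_1R_1^2\,\theta_{k-1}L_{k-1}.
\]

By iteration, $L_k\leq C^k\theta_1\theta_2\cdots\theta_{k-1}$ for an absolute
constant $C$. By Lemma~\ref{lem:greedy}, we have
$\theta_1\cdots\theta_{k-2}\leq\theta_{k-1}$. So for all large $k$,
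\begin{equation}\label{eq:squeeze}
 \theta_{k-1}^2\leq\theta_k\leq\Lambda_k\leq L_k\leq C^k\theta_{k-1}^2.
\end{equation}
It follows that $2^{-k}\log\theta_k$ increases to a finite limit $c$, and that
\[
 0\leq2^kc-\log\theta_k=\sum_{j>k}2^{k-j}(\log\theta_j-2\log\theta_{j-1})
 \leq(k+2)\log C.
\]
By \eqref{eq:squeeze}, the logarithms of $\theta_k$, $\Lambda_k$ and $L_k$ are all
equal to $2^kc+O(k)$, and \eqref{eq:rough} gives $c=\log\gamma$. This proves the
estimates for large $k$. The finitely many remaining $k$ are covered by
Lemmas~\ref{lem:greedy} and~\ref{lem:merge}.

It remains to show that $\gamma$ is computable. For an integral vector $Y$, both
$\lambda(Y)$ and $\lambda_1(Y)$ can be found by linear programming on $Q(Y)$. So
$\Lambda_k$ can be computed from its predecessors by examining, up to rescaling,
the finitely many integral vectors of norm at most $n_k$ and level at most
$R_k\Pi_{k-1}$. Thus \eqref{eq:ak} gives computable upper bounds which converge to
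$\log\gamma$. On the other hand, the numbers $2^{-\sigma(Y)}\log(1/\lambda_1(Y))$,
for integral nonholomorphic $Y$ with $\sigma(Y)\geq1$, can be enumerated, and their
supremum is $\log\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We begin with Rankin's trick. Let $m\leq z$ be a positive integer and let
$s=1/\log\log z$. The number of $x\in G$ with $H(x)\leq z$ which involve only primes
dividing $m$ is at most
\[
 z^s\prod_{p\mid m}\frac{1+p^{-s}}{1-p^{-s}}.
\]
There are at most $2\log z/\log\log z$ factors with $p>\sqrt{\log z}$, and each of
them is less than $5$. Each of the at most $\sqrt{\log z}$ other factors is
$O(\log\log z)$. So this number is at most $\Delta:=z^{C/\log\log z}$, for an
absolute constant $C$. In particular, a box of level at most $z$ has at most
$\Delta$ elements, and for each $d\leq z$ there are at most $\Delta$ elements
$x\in G$ with $H(x)=d$.

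After rescaling $U$ and $V$, we may assume that $Q(U)=\D_L$ and $Q(V)=\D_{L'}$.
Write $x\in\Xi$ as $x_0x_1$, where $x_0$ involves only primes dividing $LL'$ and
$x_1$ involves none of them. Put
\[
 V_0:=V^{(x_0)},\qquad g_0:=g(U,V_0),\qquad d:=H(x_1).
\]
Then $g_0d=g(U,V^{(x)})\leq D$ and $H(x_0)\leq LL'g_0\leq z$. So there are at most
$\Delta$ choices for $x_0$ and at most $D\Delta$ choices for $x_1$. This proves the
first estimate.

Now let $x\in\Xi'$ and $Y=U+V^{(x)}$. Let $Q$ be the smallest box containing $Q(U)$
and $Q(V_0)$. It depends only on $x_0$, and $\ell(Q)\,d\leq LL'D$ by
\eqref{eq:join}. Let $Q_1$ be the smallest box containing $1$ and $x_1$. Since $Y$ is
supported on the box $QQ_1$, there are $t\in Q$ and $t_1\in Q_1$ with
$\wh Y(tt_1)<0$. Put
\[
 a:=\ell(Q)\,\wh U(t)\qquad\text{and}\qquad b:=\ell(Q)\,\wh{V_0}(t).
\]
These are integers which depend only on $x_0$ and $t$. For every $y\in Q_1$, we have
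$H(y)H(x_1/y)=d$, and so
\begin{equation}\label{eq:linear}
 \ell(Q)\,d\,\wh Y(ty)=a\,H(x_1/y)+b\,H(y).
\end{equation}
Let $\alpha=\min\{a,b\}$ and $\beta=\max\{a,b\}$. As \eqref{eq:linear} is negative
for $y=t_1$, we have $\alpha<0$. We also have $\alpha d+\beta<0$. This is clear if
$\beta<0$; if $\beta\geq0$, then $\alpha d+\beta$ is at most the value of
\eqref{eq:linear} at $y=t_1$. Moreover, $\alpha d+\beta$ is itself the value of
\eqref{eq:linear} at $y=1$ or at $y=x_1$. Hence
\[
 \frac1{\ep(Y)}\leq\frac{\ell(Q)\,d}{|\alpha d+\beta|}
 \leq\frac{LL'D}{|\alpha d+\beta|}.
\]
For fixed $x_0$ and $t$, distinct values of $d$ with $\alpha d+\beta<0$ give
distinct positive integers $|\alpha d+\beta|$. Since $d\leq D$, the sum of their
reciprocals is at most $1+\log D$. There are at most $\Delta^2$ pairs $(x_0,t)$, and
each $d$ comes from at most $\Delta$ values of $x_1$. So the sum in the lemma is at
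most $LL'D\,\Delta^3(1+\log z)$.
\end{proof}

\end{document}
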